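\documentclass[aip,cha,preprint,onecolumn]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title{Crowdions of arbitrarily large charge and velocity in a model for silicate layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rows of potassium ions in mica muscovite can be modelled as a chain with Coulomb and short-range nuclear repulsion on a periodic substrate. Numerical work on this model has found nonradiating kinks, or crowdions, that carry one or two extra ions, and has left open whether higher charges are possible. We prove that, for the physical values of the parameters, there is an exact, exponentially localized crowdion with $N$ extra ions for every sufficiently large $N$. Its velocity is asymptotic to $\omega_0N/2\pi$ and its energy to $\omega_0^2N^3/8\pi^2$, where $\omega_0$ is the lowest phonon frequency. The model therefore has infinitely many sliding velocities, with no upper bound. We also prove that a sufficiently strong substrate supports crowdions with every $N\ge2$, including tri-crowdions, and that the number of sliding velocities for each such $N$ tends to infinity with the strength of the substrate. Both results hold with or without the short-range repulsion. The proofs are analytical, and the thresholds in $N$ and in the substrate strength are not evaluated.
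\end{abstract}
\maketitle

{\bf A kink that moves along a row of atoms usually leaves them vibrating, and so loses energy. Kinks that leave the row at rest are exceptional, and for realistic potentials they are normally found by computer. In this article we construct infinitely many of them in a model for muscovite. They are trains of fast ions. Each fast ion slightly overshoots its new site because of the long range of the Coulomb force. At the right velocity the vibrations caused by all the overshoots cancel exactly.}

\section{Introduction}

Dark tracks along the close-packed directions of muscovite have been attributed to localized excitations of its potassium layers. A one-dimensional model for them, with potentials derived from the physics of the crystal, was introduced in Ref.~\onlinecite{archilla2015}. Archilla, Zolotaryuk, Kosevich and Doi\,\cite{archilla2018} searched systematically for its travelling waves with a pseudospectral method. They obtained single and double crowdions at a few isolated velocities, called sliding velocities. They suggested that crowdions of higher charge might exist, although their search for a triple one failed.

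In this article we prove that such solutions exist. We call $N$-crowdion a travelling kink without tails that transports $N$ extra ions. Let $\gamma$ be the strength of the substrate, with physical value $\gamma=1$, and let $\omega_0\simeq4.48\sqrt\gamma$ be the lowest phonon frequency. There are two results.
\begin{itemize}
\item For any $\gamma>0$ there is an $N$-crowdion for every large $N$, with velocity $s\sim\omega_0N/2\pi$ (Theorem~\ref{th:1}). The potentials are neither modified nor approximated.
\item For any $N\ge2$ and any $k\ge1$ coprime to $N$, there is an $N$-crowdion for every large $\gamma$, with velocity $s\sim\omega_0N/2\pi k$ (Theorem~\ref{th:2}).
\end{itemize}
We know of no earlier example, numerical or analytical, of a crowdion with $N\ge3$ in this model.

The article is organized as follows. Section~\ref{sec:previous} reviews earlier work and describes the mechanism, and Sect.~\ref{sec:model} presents the model. Section~\ref{sec:blocks} studies the two elements of the solutions, flights and collisions. They are assembled into a fixed-point problem in Sect.~\ref{sec:method}, whose solutions are analyzed in Sect.~\ref{sec:fixed}. The crowdions for the physical parameters are obtained in Sect.~\ref{sec:physical}, and other parameters are considered in Sect.~\ref{sec:other}. Section~\ref{sec:conclusions} contains the conclusions.

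\section{Crowdions and multiple crowdions}
\label{sec:previous}

\subsection{Numerical results for muscovite}

The fastest single crowdion of Ref.~\onlinecite{archilla2018} has scaled velocity $2.73$ and the fastest double one $3.26$. No single crowdion was detected for $4<s<12$. The two fastest single crowdions merge and disappear at $\gamma\simeq2.5$, and no localized solution with $s>1$ was found without the short-range repulsion. Later work on the model has dealt with moving breathers\,\cite{archilla2019}.

\subsection{Results for other lattices}

The selection of discrete supersonic velocities goes back to Kosevich and Kovalev\,\cite{kosevich73}. Savin\,\cite{savin95} and Zolotaryuk, Eilbeck and Savin\,\cite{zolotaryuk97} described such kinks as bound states of acoustic solitons. Multikinks were observed in the discrete sine-Gordon chain by Peyrard and Kruskal\,\cite{peyrard84}. Champneys and Kivshar\,\cite{champneys00} analyzed them in a continuum approximation and for piecewise parabolic potentials. The idea that the radiation of several kinks can cancel belongs to this line of work. Molecular dynamics shows supersonic $N$-crowdions in Morse crystals\,\cite{dmitriev17} and selected crowdion velocities in Morse chains\,\cite{moradi18}.

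Explicit moving kinks are known for substrates designed for that purpose\,\cite{schmidt79,flach99}. For harmonic coupling, Iooss and Kirchg\"assner\,\cite{iooss00} constructed waves of small amplitude. Buffoni, Schwetlick and Zimmer\,\cite{buffoni19} constructed kinks with periodic tails for substrates close to a piecewise parabolic one. In chains with singular repulsion and no substrate, fast solitary waves approach a sequence of hard collisions\,\cite{friesecke02,treschev04}, and Herrmann and Matthies\,\cite{herrmann15} resolved the collision by an ordinary differential equation. We use the same idea in Lemma~\ref{lem:collision}.

\subsection{The mechanism}

The following picture is only a guide to the proof. At high velocity an ion is struck, flies to the next well and is stopped there by its neighbour. The classical logarithmic delay of Coulomb scattering makes it stop a distance of order $s^{-2}\ln s$ too far. It then oscillates with frequency $\omega_0$ until it is struck again. After $N$ flights it is left at rest if the $N$ overshoots, added with their phases, cancel.

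The phases depend on the waiting times between flights, which are not free. The front of the train gives energy to the oscillation and the rear recovers it, so the bonds must carry this energy forward. We shall see that this forces almost all the waiting times to be close to $1/s$. Cancellation then requires $N\omega_0/s$ to be close to a multiple of $2\pi$.

\section{The model and its travelling waves}
\label{sec:model}

In scaled units\,\cite{archilla2015,archilla2018} the displacements $u_n$, $n\in\mathbb Z$, obey
\begin{equation}\label{eq:model}
\ddot u_n=-V'(u_n)+U'(1+u_{n+1}-u_n)-U'(1+u_n-u_{n-1}),
\end{equation}
with
\begin{equation}
U(r)=\frac{1+B\ee^{-r/\rho}}{r},\qquad V(u)=\gamma\sum_{m=0}^4V_m\cos(2\pi mu)
\end{equation}
and $\{V_m\}=[2.4473,-3.3490,1.0997,-0.2302,0.0321]$. The term with $B$ is the Ziegler--Biersack--Littmark (ZBL) repulsion. The physical values are $B=184.1$, $\rho=0.0569$ and $\gamma=1$. We fix any $B\ge0$ and $\rho>0$, and write
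\[
Z=1+B,\qquad \omega_0^2=V''(0)=0.5084\,(2\pi)^2\gamma,
\]
\[
F(r)=U'(1)-U'(r),\qquad W(u)=[V(u)-V(0)]/\omega_0^2 .
\]
Only the following properties are used. The force $F$ is smooth and strictly decreasing on $(0,\infty)$, it is bounded and Lipschitz away from $0$, and
\begin{equation}\label{eq:F}
F(1)=0,\qquad F(r)=Z/r^2+O(1)\quad(0<r\le1).
\end{equation}
The function $W$ is smooth, even, 1-periodic and independent of $\gamma$, with $W(0)=0$ and $W''(0)=1$.

We look for solutions $u_n(t)=q(x)$, $x=st-n$. Define
\[
\eps=s^{-2},\quad \omega=\omega_0/s,\quad Dh(x)=h(x+\hf)-h(x-\hf),\quad Ah(x)=\int_{x-1/2}^{x+1/2}h .
\]
Then Eq.~\eqref{eq:model} becomes
\begin{equation}\label{eq:tw}
q''=\eps DF(g)-\omega^2W'(q),\qquad g=1-Dq,
\end{equation}
where $g$ is the bond length. An \emph{$N$-crowdion} is a smooth solution with $g>0$ such that $(q,q')$ tends exponentially to $(0,0)$ as $x\to-\infty$ and to $(N,0)$ as $x\to+\infty$. In the convention of Ref.~\onlinecite{archilla2018} its topological charge is $Q=-N$. Its energy above the ground state is conserved, so it equals its average over a time $1/s$:
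\begin{equation}\label{eq:energy}
E=s^2\int_{-\infty}^{\infty}\left\{\hf q'^2+\omega^2W(q)+\eps[U(g)-U(1)]\right\}dx .
\end{equation}

\section{Flights and collisions}
\label{sec:blocks}

\subsection{The flight between two wells}

Fix $\omega_{\max}>0$ and let $0\le\omega\le\omega_{\max}$. For $v>v_0(\omega)=\omega(2\max W)^{1/2}$, let $Y(t;v)$ solve $Y''=-\omega^2W'(Y)$ with $Y(0)=0$ and $Y'(0)=v$. It is increasing and reaches $1$ at the time
\[
\tau(v)=\int_0^1[v^2-2\omega^2W(u)]^{-1/2}du .
\]
It reaches $1/2$ at the time $\tau/2$, because $W(1-u)=W(u)$. Since $W$ is smooth, $\tau$ decreases strictly from $\infty$ to $0$. Hence $\tau(v_*)=1$ defines a continuous function $v_*(\omega)$, with $v_*(0)=1$, and
\begin{equation}\label{eq:sign}
Y(1;v)-1\ \text{ and }\ Y(\hf;v)-\hf\ \text{ have the sign of } v-v_* .
\end{equation}
Let $S(t)=Y(t;v_*)$ on $[0,1]$, with $S=0$ for $t<0$ and $S=1$ for $t>1$. Then $S(1-t)=1-S(t)$, and $S'$ has a positive lower bound on $(0,1)$ that is independent of $\omega$. Choose $\nu>0$ with $v_*-\nu>v_0$ for all $\omega$, and an interval $[v_-,v_+]\subset(0,\infty)$ that contains all the values $v_*\pm\nu$.

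\subsection{The collision}

The size of the overshoot is set by
\begin{equation}
\delta=2Z\eps\ln(1/\eps).
\end{equation}

\begin{lemma}\label{lem:collision}
Given $R_0>0$, there are $a\in(0,\frac14]$ and $c_0>0$ such that the following holds for small $\eps$, uniformly in $v\in[v_-,v_+]$ and in measurable $R$ with $|R|\le R_0$. The solution of
\begin{equation}\label{eq:G}
G''=2\eps F(G)+R,\qquad G(0)=m:=4Z\eps/v^2,\qquad G'(0)=0
\end{equation}
exists on $[-a,a]$ and satisfies $\max(m,c_0|y|)\le G(y)<1$. The force $\phi=\eps F(G)\ge0$ satisfies
\begin{equation}\label{eq:moments}
\int_{-a}^a\phi=v+O(\delta),\qquad \int_0^ay\,\phi(\pm y)\,dy=\frac{\delta}{2v^2}+O(\eps),\qquad \int_{-a}^ay^2\phi=O(\eps).
\end{equation}
\end{lemma}

\begin{proof}
By reflection it is enough to consider $y>0$. Initially $G'>0$. While $G'>0$ and $G\le1$, multiplying Eq.~\eqref{eq:G} by $2G'$ and using Eq.~\eqref{eq:F} gives
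\[
G'^2=4Z\eps\left(\frac1m-\frac1G\right)+O(G-m)=\left(1-\frac mG\right)[v^2+O(G)],
\]
where the constant in the $O$ is at most $2R_0+1$. Take $G_1=\min\{\hf,\,v_-^2/(4R_0+2)\}$ and $a=\min\{\frac14,\,G_1/(4v_+)\}$. While $G\le G_1$, the last bracket lies between $v^2/2$ and $3v^2/2$. Hence $G'$ does not vanish and $G<G_1$ on $(0,a]$.

We can therefore use $\xi=G/m$ as the variable. We have $dy=(m/v)[1+O(m\xi)](1-1/\xi)^{-1/2}d\xi$, so
\[
y=\frac{m\xi}{v}\left[1+O\left(m\xi+\frac{\ln2\xi}{\xi}\right)\right],\qquad
\phi\,dy=\frac v4\,[1+O(m\xi)]\,\frac{d\xi}{\xi^2\sqrt{1-1/\xi}} .
\]
The first formula gives $G\ge c_0y$. Thus $\xi$ runs from $1$ to a value $\xi_1$ of order $1/\eps$. The three estimates~\eqref{eq:moments} follow by integration, using
\[
\int_1^{\xi_1}\frac{d\xi}{\xi^{2}\sqrt{1-1/\xi}}=2+O(\eps),\qquad
\int_1^{\xi_1}\frac{d\xi}{\xi\sqrt{1-1/\xi}}=\ln\frac1\eps+O(1),
\]
and $\int_1^{\xi_1}(1-1/\xi)^{-1/2}d\xi=O(1/\eps)$.
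\end{proof}

\section{Fixed-point method for constructing solitary waves}
\label{sec:method}

We first solve a relaxed problem, which allows a mismatch at each collision and at the centre of the wave. The mismatches are then shown to vanish by examining their signs on the faces of a box of parameters, as in the Poincar\'e--Miranda theorem.

\subsection{The parameters}

Let $N'=\lfloor N/2\rfloor$. The parameters are the waiting times $\ell_j=\ell_{N-j}\in[\ell_-,\ell_+]$ for $1\le j<N$, the numbers $\beta_j=\beta_{N+1-j}\in[-\nu,\nu]$ for $1\le j\le N$, and a number $\lambda\in[\lambda_0-\eta,\lambda_0+\eta]$ that determines the velocity. We treat two limits together.
\begin{itemize}
\item[(I)] $N\to\infty$, with arbitrary $\gamma\ge\gamma_0>0$. Here $[\ell_-,\ell_+]=[\frac34,4]$, $\lambda_0=\pi$, $\eta=1/100$, $\omega=2\lambda/\sum_{j=1}^{N-1}\ell_j$ and $\omega_{\max}=1$.
\item[(II)] $\gamma\to\infty$, with fixed coprime $N\ge2$ and $k\ge1$. Here $[\ell_-,\ell_+]=[1-\eta,1]$, $\lambda_0=2\pi k/N$, $\omega=\lambda$ and $\omega_{\max}=\lambda_0+\eta$. The constant $0<\eta<\min(\frac14,\lambda_0)$ is chosen in Sect.~\ref{sec:other}.
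\end{itemize}
In both cases $s=\omega_0/\omega$, and therefore
\begin{equation}\label{eq:scales}
c\le N\omega\le C,\quad \eps\le C\omega^2,\quad \eps\to0,\quad \eps=o(\delta),\quad \delta^2=o(\eps),\quad N\delta\to0 .
\end{equation}
From now on we assume that $N$ in (I), or $\gamma$ in (II), is large enough. The positive constants $c,C$ and the symbols $O,o$ are uniform in $j$ and in all the unknowns. In limit (I) they are uniform in $\gamma\ge\gamma_0$, and the constants do not depend on $N$.

The collision points $x_1<\dots<x_N$ are defined by $x_{j+1}-x_j=1+\ell_j$ and $x_{N+1-j}=-x_j$. We call $[x_j-\hf,x_j+\hf]$ the $j$th flight and $I_j=[x_j-a,x_j+a]$ the $j$th collision zone. Here $a$ is given by Lemma~\ref{lem:collision} with $R_0=1+2\omega_{\max}^2\max|W'|$. Between flights $j$ and $j+1$ lies the $j$th rest interval, with length $\ell_j$ and centre $y_j=(x_j+x_{j+1})/2$. We also put
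\[
\ell_0=1,\qquad y_0=x_1-1,\qquad v_j=v_*+\beta_j,\qquad m_j=4Z\eps/v_j^2 .
\]

\subsection{The map}

Choose $C_W$ with $|W'(u)|\le C_W\min(1,|u|)$. Let $\kappa=2\omega_{\max}\sqrt{C_W}$ and $L=3N$. By Eq.~\eqref{eq:scales} there is a constant $K\ge2(v_++1+C_W\omega^2L)$. The unknown $w=q'$ is sought in the closed convex set
\[
\mathcal K=\{w\in C(\mathbb R):\ w\text{ even},\ |w(x)|\le K\ee^{-\kappa\max(|x|-L,\,0)}\},
\]
with the supremum norm. For $w\in\mathcal K$ define
\begin{equation}\label{eq:qgp}
q(x)=\int_{-\infty}^xw,\qquad g=1-Aw,\qquad p(x)=-\omega^2\int_{-\infty}^{-|x|}W'(q).
\end{equation}
Fix $r_0>0$ with $r_0\le c_0a$ and $2r_0\le a\inf_{(0,1)}S'$ for all $\omega$. The truncated force $\bar F(r)=F(\max(r,r_0))$ is bounded and Lipschitz. Put $\Phi(r)=\int_r^1\bar F$ and
\[
R(x)=-\eps\bar F(g(x+1))-\eps\bar F(g(x-1))-Dp'(x).
\]
This function is even, and $|R|\le R_0$. Let $G_j$ solve $G_j''=2\eps F(G_j)+R$ on $I_j$, with $G_j(x_j)=m_j$ and $G_j'(x_j)=0$. Define the even function
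\begin{equation}\label{eq:phi}
\phi=\eps F(G_j)\ \text{ on } I_j,\qquad \phi=\eps\bar F(g)\ \text{ outside the collision zones}.
\end{equation}
We write $\phi_j$ for $\phi$ restricted to $I_j$ and extended by zero, and $M_j=\int\phi_j$. Note that $\phi-\sum_j\phi_j=O(\eps)$. Finally, for $x\le0$ let
\begin{equation}\label{eq:H}
H(x)=\hf w^2+\omega^2W(q)+\eps\Phi(g)-\int_{x-1/2}^x\phi(\xi)\,w(\xi+\hf)\,d\xi-\int_x^{x+1/2}\phi(\xi)\,w(\xi-\hf)\,d\xi .
\end{equation}
Without the truncation, this is the first integral of Eq.~\eqref{eq:tw} that expresses conservation of energy.

Let $\Pi$ send a real number to the nearest point of the interval allowed for the parameter in question. With a sign $\varsigma=\pm1$ to be chosen later, consider the map
\begin{equation}\label{eq:map}
\begin{aligned}
w&\mapsto A\phi+p, &\qquad \beta_j&\mapsto\Pi[\beta_j+g(x_j)-m_j],\\
\ell_j&\mapsto\Pi[\ell_j-H(y_j)]\quad(1\le j\le N'), &\lambda&\mapsto\Pi[\lambda+\varsigma(q(0)-N/2)].
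\end{aligned}
\end{equation}

\begin{lemma}\label{lem:schauder}
The map~\eqref{eq:map} has a fixed point.
\end{lemma}

\begin{proof}
For $x\le-L$ we have $|q|\le(K/\kappa)\ee^{\kappa(x+L)}$, and so $|p|\le(K/4)\ee^{\kappa(x+L)}$. There the window of $A$ meets no collision zone, and $|\bar F(g)|\le C|Aw|$ gives $|A\phi|\le C\eps\ee^{\kappa(x+L)}$. For $|x|\le L$ we have $|p|\le K/4+C_W\omega^2L$. Also $|A\phi|\le v_++1$, since the window meets at most one zone. Hence $A\phi+p\in\mathcal K$.

For fixed $N$ and $\gamma$, the number $\eps$ stays in a compact subset of $(0,\infty)$, and $0\le\phi_j\le\eps F(m_j)$. The images $A\phi+p$ are thus uniformly Lipschitz and decay uniformly, so they form a relatively compact set. The forcing $R(x_j+\cdot)$ depends continuously in $L^1(-a,a)$ on the unknowns. Hence $G_j(x_j+\cdot)$ depends continuously on them in the supremum norm, $\phi$ does so in $L^1$, and the map is continuous. Schauder's theorem applies on the product of $\mathcal K$ and the box of parameters.
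\end{proof}

We shall use the following \emph{endpoint rule}. Suppose that $b=\Pi[b+d]$. Suppose also that $d>0$ if $b$ is the lower endpoint of its interval, and $d<0$ if $b$ is the upper endpoint. Then $b$ is interior and $d=0$.

\section{Properties of the fixed points}
\label{sec:fixed}

In this section we consider an arbitrary fixed point, so that $w=A\phi+p$.

\subsection{The oscillation left after each flight}

The state of an ion after $j$ flights is described by
\[
\zeta_j=q(y_j)-j+\ii\,p(y_j)/\omega,\qquad b_j=\omega|\zeta_j|\qquad(0\le j\le N').
\]
Let $\delta_*=\delta/v_*^2$, and define the phases $\alpha_1=0$ and $\alpha_{j+1}=\alpha_j+\omega\ell_j$.

\begin{lemma}\label{lem:wake}
We have $g(x_j)=m_j$ for all $j$, and
\begin{align}
|\zeta_j|&=\delta_*\Big|\sum_{l=1}^j\ee^{\ii\alpha_l}\Big|+o(j\delta)\qquad(1\le j\le N'),\label{eq:wake}\\
q(0)-\frac N2&=\frac{\delta_*}2\sum_{l=1}^N\cos\left(\alpha_l-\frac{\alpha_N}2\right)+o(N\delta).\label{eq:centre}
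\end{align}
In particular $b_j=O(\delta)$. Moreover:
\begin{itemize}
\item[(i)] Let $q_0(x)=\sum_jS(x-x_j+\hf)$. Then $q-q_0=o(1)$ uniformly for $x\le0$, and $w-q_0'=o(1)$ in $L^1$, uniformly over all unit intervals.
\item[(ii)] On the $j$th rest interval, $1\le j\le N'$, we have $|p|\le C(b_j+\omega\eps)$ and $\int|w|=O(\delta)$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: ahead of the train.} Let $X=\sup_{x\le y_0}|w(x)|\ee^{\kappa(y_0-x)}$, which is finite. The estimates in the proof of Lemma~\ref{lem:schauder}, applied for $x\le y_0$, give $X\le X/4+C\eps(X+K)$. Hence
\begin{equation}\label{eq:tail}
|w(x)|\le C\eps\,\ee^{\kappa(x-y_0)}\quad(x\le y_0),\qquad \zeta_0=O(\eps).
\end{equation}
We continue by induction on $j=1,\dots,\lceil N/2\rceil$, assuming $|\zeta_{j-1}|\le2N\delta_*$. We work on $J=[y_{j-1},y_j]$, except that $J=[y_{N'},0]$ for the central flight when $N$ is odd.

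\emph{Step 2: comparison with hard collisions.} The function $A\phi_l$ is supported within $3/4$ of $x_l$, and $J$ is at least $7/8$ away from $x_l$ for $l\ne j$. Thus $A\phi=A\phi_j+O(\eps)$ on $J$. Let $\chi$ be the indicator function of the $j$th flight, let $S_0(t)=\min(1,\max(0,t))$, and put $t=x-x_j+\hf$. Then
\[
\Delta(x):=\int_{y_{j-1}}^x(A\phi-M_j\chi)=\int_{-a}^a\phi(x_j+y)\,[S_0(t-y)-S_0(t)]\,dy+O(\eps).
\]
Equation~\eqref{eq:moments} gives $\Delta=O(\delta)$ on $J$. At those of the following points that lie in $J$, it also gives
\begin{equation}\label{eq:Delta}
\Delta(x_j\mp\hf)=\pm\frac{\delta}{2v_j^2}+O(\eps),\qquad \Delta(y_j)=O(\eps).
\end{equation}
The bracket in the integral differs from $-y\chi$ by at most $|y|$, and only when $t$ is within $|y|$ of $0$ or $1$. The two one-sided moments in Eq.~\eqref{eq:moments} cancel up to $O(\eps)$, and the second moment is $O(\eps)$. Therefore $\int_J|\Delta|=O(\eps)$.

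Let $(\tilde q,\tilde p)$ coincide with $(q,p)$ at $y_{j-1}$ and solve
\[
\tilde q'=M_j\chi+\tilde p,\qquad \tilde p'=-\omega^2W'(\tilde q).
\]
The difference $e=q-\tilde q-\Delta$ satisfies $e'=p-\tilde p$, and $|(p-\tilde p)'|\le C\omega^2(|e|+|\Delta|)$. Since $|J|\le5$, Gronwall's inequality gives
\begin{equation}\label{eq:compare}
q=\tilde q+\Delta+O(\omega^2\eps),\qquad p=\tilde p+O(\omega^2\eps)\qquad\text{on }J.
\end{equation}

\emph{Step 3: the rest phases.} Put $z=\tilde q-(j-1)+\ii\tilde p/\omega$ before the flight, and $z=\tilde q-j+\ii\tilde p/\omega$ after it. In both phases
\begin{equation}\label{eq:rest}
z'=-\ii\omega z+O(\omega|z|^2).
\end{equation}
For data of size $O(N\delta)$ and bounded times, $z$ therefore rotates with frequency $\omega$, up to an error $O(\omega N^2\delta^2)=o(\delta)$.

\emph{Step 4: the flight.} The orbit $\tilde q$ starts its flight at $j-1+o(1)$ with velocity $M_j+\tilde p=v_j+o(1)$, and it obeys the equation of $Y$. It is thus $C^1$-close to $j-1+Y(t;v_j)$ during the flight. By Eq.~\eqref{eq:compare},
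\[
g(x_j)-m_j=1-Y(1;v_j)+o(1).
\]
For the central flight, evenness of $w$ gives $1-2Y(\hf;v_j)+o(1)$ instead. By Eq.~\eqref{eq:sign} and compactness, the endpoint rule applies to $\beta_j$. So $g(x_j)=m_j$, and then $v_j=v_*+o(1)$.

Now let $j\le N'$. The equality $g(x_j)=m_j$ says that $q$ increases by $1+O(\eps)$ during the flight. By Eqs.~\eqref{eq:Delta} and~\eqref{eq:compare}, $\tilde q$ increases by $1+\delta_*+o(\delta)$. Hence the values of $W(\tilde q)$ at the two ends of the flight differ by $O(N\delta^2)$. The quantity $\hf(M_j+\tilde p)^2+\omega^2W(\tilde q)$ is conserved in the flight, and both end velocities are $v_*+o(1)$. So $\tilde p$ changes by $O(\omega^2N\delta^2)=o(\omega\delta)$. The flight therefore adds $\delta_*+o(\delta)$ to $z$, and
\[
\zeta_j=\ee^{-\ii\omega\ell_j/2}\left(\ee^{-\ii\omega\ell_{j-1}/2}\zeta_{j-1}+\delta_*\right)+o(\delta).
\]
The errors are uniform in $j$. Summing them,
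\begin{equation}\label{eq:zeta}
\zeta_j=\delta_*\,\ee^{-\ii(\alpha_j+\omega\ell_j/2)}\sum_{l=1}^j\ee^{\ii\alpha_l}+o(j\delta).
\end{equation}
This gives $|\zeta_j|\le2N\delta_*$, which closes the induction and proves Eq.~\eqref{eq:wake}. The equalities $g(x_j)=m_j$ for the remaining $j$ follow by symmetry.

\emph{Step 5: the centre and the profile.} If $N$ is even, then $y_{N'}=0$ and $q(0)-N/2=\mathrm{Re}\,\zeta_{N'}$. If $N$ is odd, $g(0)=m_{N'+1}$ gives $q(0)=q(-\hf)+\hf+O(\eps)$. By Eqs.~\eqref{eq:Delta}--\eqref{eq:rest} we then have
\[
q(0)-N/2=\mathrm{Re}\left(\ee^{-\ii\omega\ell_{N'}/2}\zeta_{N'}\right)+\delta_*/2+o(\delta).
\]
In both cases Eq.~\eqref{eq:centre} follows from Eq.~\eqref{eq:zeta} and $\alpha_l+\alpha_{N+1-l}=\alpha_N$.

Finally, $\|A\phi_j-M_j\chi\|_{L^1}\le2\int|x-x_j|\phi_j=O(\delta)$, so $w-\tilde q'=O(\delta)$ in $L^1(J)$. Together with Eqs.~\eqref{eq:tail} and~\eqref{eq:compare}, Steps 3 and 4, and evenness of $w$, this gives (i). On the $j$th rest interval Eq.~\eqref{eq:rest} gives $|z|\le C(|\zeta_j|+\eps)$, and there $\tilde q'=\tilde p=\omega\,\mathrm{Im}\,z$. This gives (ii), where we use evenness if $y_j=0$.
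\end{proof}

Part (i) determines the bond length. For $0\le t\le1+\ell_j$,
\begin{equation}\label{eq:gap}
g(x_j+t)=S(t)-S(t-\ell_j)+o(1),
\end{equation}
and $g(x_1-t)=S(t)+o(1)$ for $t\ge0$. Outside the collision zones the main terms are at least $a\inf S'\ge2r_0$. So the truncation is inactive there, that is, $\bar F(g)=F(g)$.

\subsection{The energy balance between flights}

\begin{lemma}\label{lem:exact}
If $H(y_j)=0$ for $1\le j\le N'$ and $q(0)=N/2$, then $q$ is an $N$-crowdion, and its energy is $E=Ns^2[v_*^2/2+o(1)]$.
\end{lemma}

\begin{proof}
We have $w'=D\phi+p'$ almost everywhere, and so $g''=2\phi-\phi(x+1)-\phi(x-1)-Dp'$. If $x\in I_j$, the points $x\pm1$ lie in no collision zone. Hence $g''=G_j''$ on $I_j$. Since $g(x_j)=m_j$,
\[
g=G_j+\mu_j(x-x_j)\quad\text{on }I_j,\qquad \mu_j=g'(x_j).
\]
For $x<0$ we have $w'=D\phi-\omega^2W'(q)$ and $g'=-Dw$. Differentiating Eq.~\eqref{eq:H} then gives
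\[
H'=[\phi-\eps\bar F(g)]\,g' .
\]
This vanishes outside the zones, so $H(y_0)=H(-\infty)=0$. At the ends of $I_j$ we have $G_j\ge r_0$, and $\Phi$ is Lipschitz. Thus, for $j\le N'$,
\[
H(y_j)-H(y_{j-1})=\mu_jM_j+\eps\big[\Phi(g)-\Phi(G_j)\big]_{x_j-a}^{x_j+a}=\mu_j\,[M_j+O(\eps)].
\]
It follows that $\mu_j=0$ for $j\le N'$, and for all $j$ because $g$ is even. Therefore $g>0$ and $\phi=\eps F(g)$ everywhere.

Since $w$ is even and $q(0)=N/2$, we have $q(-x)=N-q(x)$. So $W'(q)$ is odd, and $p'=-\omega^2W'(q)$ on the whole line. Hence $q$ solves Eq.~\eqref{eq:tw}, and it is smooth by repeated differentiation. The exponential convergence follows from $w\in\mathcal K$.

In Eq.~\eqref{eq:energy}, the bond term contributes $O(\delta)$ in each zone, because $G_j\ge\max(m_j,c_0|x-x_j|)$. It contributes $O(N\eps)$ in total elsewhere. By Lemma~\ref{lem:wake}(i) and $|w|\le K$, the other two terms contribute $\int_0^1[\hf S'^2+\omega^2W(S)]+o(1)=v_*^2/2+o(1)$ for each flight and $o(1)$ for each rest interval. The tails are negligible by Eq.~\eqref{eq:tail}.
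\end{proof}

It remains to find the sign of $H(y_j)$. For $\frac34\le\ell\le1$ define
\[
\Gamma(\ell)=2\int_0^{(1-\ell)/2}\big\{F[1-S(\sigma)-S(1-\ell-\sigma)]-F[1-2S(\sigma)]\big\}\,S'(\sigma)\,d\sigma .
\]
It is continuous in $(\ell,\omega)$. It is positive for $\ell<1$, because $S(1-\ell-\sigma)>S(\sigma)$ inside the range of integration and $F$ is strictly decreasing.

\begin{lemma}\label{lem:H}
Let $1\le j\le N'$.
\begin{itemize}
\item[(a)] If $\ell_j\le1$, then $H(y_j)=-\eps[\Gamma(\ell_j)+o(1)]$.
\item[(b)] If $\ell_j\ge1$, then $H(y_j)=\hf b_j^2[1+o(1)]+O(\eps\delta)$.
\item[(c)] If $\ell_j=4$ and $b_j\ge c\,\omega\delta$ for a fixed $c>0$, then $H(y_j)=\hf b_j^2[1+o(1)]$.
\end{itemize}
\end{lemma}

\begin{proof}
We drop the index from $y_j$, $\ell_j$ and $b_j$. Since $w(y)=p(y)+O(\eps)$ and $\zeta_j=o(1)$, the first two terms of Eq.~\eqref{eq:H} add up to
\begin{equation}\label{eq:firsttwo}
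\hf b^2[1+o(1)]+O(\eps\delta).
\end{equation}
The other terms involve $w$ and $\phi$ only on $[y-\hf,y+\hf]$. This interval meets no collision zone, so $\phi=\eps F(g)=O(\eps)$ on it.

(a) The expression~\eqref{eq:firsttwo} is $O(\delta^2)=o(\eps)$. Put $h=(1-\ell)/2$. By Eq.~\eqref{eq:gap}, $g(y)=1-2S(h)+o(1)$, and hence
\[
\Phi(g(y))=2\int_0^hF[1-2S(\sigma)]\,S'(\sigma)\,d\sigma+o(1).
\]
In the first integral of Eq.~\eqref{eq:H} put $\xi=x_j+\ell+\sigma$, and in the second put $\xi=x_j+1-\sigma$. By Lemma~\ref{lem:wake}(i) and Eq.~\eqref{eq:gap}, each integral equals
\[
\eps\int_0^hF[1-S(\sigma)-S(1-\ell-\sigma)]\,S'(\sigma)\,d\sigma+o(\eps).
\]
Adding the terms gives (a).

(b) Now $[y-\hf,y+\hf]$ lies in the rest interval, where $\int|w|=O(\delta)$. Both integrals and $\eps\Phi(g(y))$ are therefore $O(\eps\delta)$.

(c) By Lemma~\ref{lem:wake}(ii), $|p|\le Cb$ for $|x-y|\le2$. The nearest collision points are $y\pm\frac52$, so $|w|\le C(b+\eps)$ for $|x-y|\le\frac74$. Consequently $|\phi|\le C\eps(b+\eps)$ for $|x-y|\le\frac54$. This is $o(b)$, because $b\ge c\sqrt\eps\,\delta$ by Eq.~\eqref{eq:scales}. Thus $w=p+o(b)$ for $|x-y|\le\frac34$. The first two terms of $H(y)$ now add up to $\hf b^2[1+o(1)]$, and both integrals are $o(b^2)$. Also $\eps\Phi(g(y))\le C\eps[1-g(y)]^2=o(b^2)$.
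\end{proof}

\section{Crowdions with $Q=-N$ for the physical parameters}
\label{sec:physical}

\begin{theorem}\label{th:1}
Let $B\ge0$, $\rho>0$ and $\gamma_0>0$. There is $N_0$ such that Eq.~\eqref{eq:model} has an $N$-crowdion for every $N\ge N_0$ and every $\gamma\ge\gamma_0$. As $N\to\infty$, uniformly in $\gamma\ge\gamma_0$, its velocity and energy satisfy
\begin{equation}\label{eq:main}
s=\frac{\omega_0N}{2\pi}\,[1+o(1)],\qquad E=\frac{\omega_0^2N^3}{8\pi^2}\,[1+o(1)].
\end{equation}
\end{theorem}

\begin{proof}
Take a fixed point in limit (I), with $\varsigma=1$. Note that $\alpha_N/2=\lambda$.

\emph{The oscillation does not vanish inside the train.} We claim that $|\sum_{l\le j}\ee^{\ii\alpha_l}|\ge j/20$ for $j\le N'$. The modulus is at least $\sum_{l\le j}\cos(\alpha_l-\alpha_j/2)$. If $\alpha_j\le2\pi/3$, every term is at least $\hf$. Otherwise, recall that $\alpha_j\le\pi+\eta$ and that consecutive phases differ by between $3\omega/4$ and $4\omega$. At least $\pi/(6\omega)-1$ phases then lie within $\pi/3$ of $\alpha_j/2$, while $j\le1+4(\pi+\eta)/(3\omega)$. For large $N$, at least $j/9$ terms are therefore at least $\hf$. Every other term is at least $-\eta/2$. The sum is at least $j/18-j/200\ge j/20$, as claimed. By Eq.~\eqref{eq:wake},
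\begin{equation}\label{eq:lower}
b_j\ge c\,\omega j\delta .
\end{equation}

\emph{The waiting times.} If $\ell_j=\frac34$, then $H(y_j)<0$ by Lemma~\ref{lem:H}(a). If $\ell_j=4$, then $H(y_j)>0$ by Lemma~\ref{lem:H}(c) and Eq.~\eqref{eq:lower}. The endpoint rule gives $H(y_j)=0$ for all $j\le N'$.

Lemma~\ref{lem:H}(a) now implies $\ell_j\ge1-o(1)$. If $\ell_j\ge1$, Lemma~\ref{lem:H}(b) implies $b_j^2\le C\eps\delta$. By Eq.~\eqref{eq:lower}, this requires $j\le CN/\sqrt{\ln(1/\eps)}=o(N)$. Therefore $\sum_j|\ell_j-1|=o(N)$, and
\[
\omega=\frac{2\lambda}N\,[1+o(1)],\qquad \alpha_l=\frac{2\lambda l}N+o(1).
\]

\emph{The velocity.} The sum in Eq.~\eqref{eq:centre} is now a Riemann sum, which gives
\[
q(0)-\frac N2=\frac{N\delta_*}2\left[\frac{\sin\lambda}{\lambda}+o(1)\right].
\]
This is positive if $\lambda=\pi-\eta$ and negative if $\lambda=\pi+\eta$. The endpoint rule gives $q(0)=N/2$, and then $\lambda=\pi+o(1)$. By Lemma~\ref{lem:exact}, $q$ is an $N$-crowdion. Equation~\eqref{eq:main} follows from $s=\omega_0/\omega$ and $v_*(\omega)\to1$.
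\end{proof}

For the muscovite parameters, Eq.~\eqref{eq:main} gives $s/N\to\omega_0/2\pi\simeq0.713$ and $E/N^3\to\omega_0^2/8\pi^2\simeq0.254$ in scaled units. These crowdions are supersonic, and their velocities form an unbounded set. Each one extends over $2N[1+o(1)]$ ions. In its bulk, moving ions alternate with ions almost at rest. This nearly periodic structure agrees with the analogy to cnoidal waves suggested in Ref.~\onlinecite{archilla2018}.

\section{Other values of the parameters}
\label{sec:other}

\subsection{Strong substrate: double, triple and higher crowdions}

\begin{theorem}\label{th:2}
Let $B\ge0$ and $\rho>0$, and let $N\ge2$ and $k\ge1$ be coprime. For every sufficiently large $\gamma$, Eq.~\eqref{eq:model} has an $N$-crowdion. As $\gamma\to\infty$, its velocity and energy satisfy
\begin{equation}
s=\frac{\omega_0N}{2\pi k}\,[1+o(1)],\qquad E=\hf Ns^2\,[v_*(2\pi k/N)]^2\,[1+o(1)].
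\end{equation}
\end{theorem}

\begin{proof}
We use limit (II). If all $\ell_j=1$ and $\omega=\lambda_0$, then
\[
\Big|\sum_{l\le j}\ee^{\ii\alpha_l}\Big|=\left|\frac{\sin(\pi kj/N)}{\sin(\pi k/N)}\right|>0\qquad(1\le j\le N'),
\]
because $k$ and $N$ are coprime. Also, $\Sigma(\lambda)=\sin(N\lambda/2)/\sin(\lambda/2)$ has a simple zero at $\lambda_0$. Choose $\eta$ so small that these partial sums do not vanish anywhere in the box of parameters, and that $\Sigma$ is continuous with no other zero in $[\lambda_0-\eta,\lambda_0+\eta]$. Choose $\varsigma$ with $\varsigma\,\Sigma'(\lambda_0)<0$, and take a fixed point.

By Eq.~\eqref{eq:wake}, $b_j\ge c\delta$. If $\ell_j=1$, Lemma~\ref{lem:H}(b) gives $H(y_j)>0$, since $\eps=o(\delta)$. If $\ell_j=1-\eta$, Lemma~\ref{lem:H}(a) gives $H(y_j)<0$. The endpoint rule gives $H(y_j)=0$, and Lemma~\ref{lem:H}(a) then gives $\ell_j=1+o(1)$. Equation~\eqref{eq:centre} becomes
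\[
q(0)-N/2=\hf\delta_*\,[\Sigma(\lambda)+o(1)].
\]
The endpoint rule gives $q(0)=N/2$, and then $\lambda=\lambda_0+o(1)$. Lemma~\ref{lem:exact} completes the proof.
\end{proof}

Different values of $k$ give different velocities for large $\gamma$. So, for each $N\ge2$, the number of sliding velocities tends to infinity with $\gamma$. For example, there are tri-crowdions with $2\pi s/\omega_0$ close to $3$, $\frac32$, $\frac34$ and $\frac35$.

The two theorems can also be combined. Theorem~\ref{th:1} with $\gamma_0=1$ covers all $N\ge N_0$, and Theorem~\ref{th:2} with $k=1$ covers the finitely many remaining $N\ge2$. Hence there is a single threshold $\gamma_1$ such that, for every $\gamma\ge\gamma_1$, the chain has crowdions of \emph{all} charges $Q\le-2$. The disappearance of the fast single crowdions at $\gamma\simeq2.5$, observed in Ref.~\onlinecite{archilla2018}, thus does not mean that strong substrates exclude fast nonradiating transport.

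\subsection{Pure Coulomb repulsion}

Both theorems include $B=0$, so fast multiple crowdions do not need the ZBL potential. The constant $Z=1+B$ changes the size $\delta$ of the overshoot. It does not appear in the limiting velocities, which depend only on $\omega_0$, $N$ and $k$.

\section{Conclusions}
\label{sec:conclusions}

We have proved that the model for the potassium rows of muscovite has exact nonradiating crowdions of every sufficiently large charge. Their velocity grows linearly with the charge and their energy grows as its cube. For a strong substrate every charge $Q\le-2$ occurs, and the number of velocities for each charge grows without bound with the strength of the substrate. The proofs use only the Coulomb form of the repulsion at short distances, its monotonicity and regularity, and the symmetry and nondegenerate wells of the substrate. They therefore apply equally to a sinusoidal substrate.

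The thresholds $N_0$ and $\gamma_1$ have not been evaluated, so the existence of a tri-crowdion at $\gamma=1$ is not decided here. We make no claim about uniqueness or stability. For the physical ZBL parameters, the asymptotic formulas can be expected to be accurate only when the closest approach $4Z/s^2$ is well below $\rho$, that is, for $s\gg10^2$. The energies are then far above those of $^{40}$K recoils, and we do not propose these solutions as an explanation of the fossil tracks. Continuing the tri-crowdions of Theorem~\ref{th:2} numerically towards $\gamma=1$ would be a natural next step.

\end{document}
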